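\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{microtype}

\begin{document}

\title{Maximal chiral currents in interacting synthetic ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest chiral current that a two-leg flux ladder can carry in equilibrium. For fermions and bosons, at any flux, filling and temperature, and with arbitrary traps and density-density interactions, we prove that the current $I$ and the leg and rung tunnelling energies $K$ and $R$ obey $I^2\le 2KR$. The constant is optimal, and it drops to $16/\pi^2$ for weakly coupled legs, where it is optimal for each statistics separately. The exact limit is the critical current of a classical Josephson ladder, and it is approached by interacting bosons. At weak coupling the maximal current per atom is $4/\pi$ times that of the dilute ideal gas. We also obtain flux-resolved bounds and a bound for spin-orbit-coupled gases in the continuum.
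\end{abstract}

\maketitle

\noindent
Ultracold atoms in artificial gauge fields give direct access to the edge currents of quantum Hall-like systems \cite{goldman16}. The simplest setting is a ladder threaded by a magnetic flux, whose legs can be either rows of an optical lattice \cite{atala14} or internal states forming a ``synthetic dimension'' \cite{celi14,mancini15,stuhl15}. An optical clock transition can provide the rungs \cite{wall16,livi16,kolkowitz17}. In this way Livi {\it et al.} \cite{livi16} measured the chirality of a $^{173}$Yb ladder as a function of the flux, and found it in agreement with a single-particle theory. Experiments have since entered the interacting regime \cite{bromley18,zhou23,impertro25}, which has been studied extensively with field-theoretical and numerical methods \cite{orignac01,cornfeld15,piraud15,buser19}. Interactions have been found to enhance the chiral current \cite{barbarino16,ferraretto23} and even to reverse it \cite{greschner15}. These results concern particular models, and leave open how large the current can become. The known model-independent constraints descend from Bloch's theorem \cite{bohm49,vignale95,tada16,watanabe19}, which applies to the current of a conserved charge. The rungs do not conserve the population difference between the legs, so the chiral current escapes that theorem, as do other spin currents in the presence of spin-orbit coupling \cite{brayali09}.

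In this Letter we find the exact limit. We show that, in any equilibrium state, the chiral current $I$ and the energies $K$ and $R$ gained by tunnelling along legs and rungs satisfy
\begin{align}
I^2&\le 2KR\,, \label{main1}\\
|I|&\le \frac{4}{\pi}\sqrt{KR}\,\Big(1+\frac{R}{6K}\Big)\,, \label{main2}
\end{align}
and that neither $2$ nor $4/\pi$ can be lowered. Both inequalities follow from an optimal one, $|I|\le I_c(K,R)$, where $I_c$ is the current at which a vortex enters a classical Josephson ladder. That classical threshold is well studied \cite{kardar86,denniston95,mazo95}, and the factor $4/\pi$ of its continuum limit goes back to Frank and van der Merwe \cite{frank49}. Our result is that it bounds every quantum ladder, however strongly correlated, without finite-size corrections. The proof uses the variational twist of Refs. \cite{bohm49,tada16,watanabe19}, shaped as a soliton and summed over its position.

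We consider the ladder of Ref. \cite{livi16}, with $L$ rungs and open ends, and add a general term $W$ to its Hamiltonian ($\hbar=1$):
\begin{equation}
H=W-\Big(t\sum_{j,\alpha}c^\dagger_{j,\alpha}c_{j+1,\alpha}
+\frac{\Omega}{2}\sum_j e^{i\phi j}c^\dagger_{j,e}c_{j,g}+\textrm{h.c.}\Big).
\nonumber
\end{equation}
Here $\alpha=g,e$ labels the legs, $t,\Omega>0$, and the $N$ atoms are fermions or bosons. The term $W$ is any real function of the occupation numbers $n_{j,\alpha}$. It can contain a trap, disorder, a laser detuning, and interactions of any sign and range. We define real numbers $K,I,R,Y$ by
\begin{align}
K+iI&=2t\sum_j\langle c^\dagger_{j,e}c_{j+1,e}+c^\dagger_{j+1,g}c_{j,g}\rangle\,,\nonumber\\
R+iY&=\Omega\sum_j e^{i\phi j}\langle c^\dagger_{j,e}c_{j,g}\rangle\,,\nonumber
\end{align}
and write $K_j,I_j,R_j,Y_j$ for the individual terms. Thus $I$ is the difference between the currents on the two legs, summed along the ladder. The Cauchy-Schwarz inequality gives
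\begin{equation}
K^2+I^2\le(2tN)^2,\qquad R\le \Omega N/2\,. \label{kin}
\end{equation}
Both $K$ and $I$ can be read from band-mapping images. With $k$ in units of the lattice-light wavevector and momentum distributions $n_\alpha(k)$ normalized to the leg populations, $K=2t\int\cos(\pi k)(n_e+n_g)\,dk$ and $I=2t\int\sin(\pi k)(n_e-n_g)\,dk$. The chirality $J$ of Ref. \cite{livi16} integrates the momentum asymmetry without the velocity factor. Our bounds concern the current $I$ itself.

By an equilibrium state we mean a passive state \cite{pusz78,lenard78}: at fixed $N$, it is a mixture of energy eigenstates whose populations do not increase with energy. Ground states and thermal states are passive. We use only one property, namely that no density matrix with the same spectrum has a lower energy. The basic inequalities derived from it are linear in $K,I,R$. The bounds therefore also hold for mixtures over $N$ and for the totals of an inhomogeneous array of wires.

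Our benchmark is the dilute ideal gas in a long ladder at zero temperature \cite{hugel14,atala14}. For $0<\phi<\pi$ it is in the Meissner phase, with the values per atom
\begin{equation}
K_0=2t\cos\frac{\phi}{2},\quad I_0=2t\sin\frac{\phi}{2},\quad R_0=\frac{\Omega}{2}, \label{meissner}
\end{equation}
as long as $I_0^2\le K_0R_0$. At larger flux the band minimum splits and the current decreases. The largest current per atom, $I_{\rm id}$, thus solves $I_{\rm id}^2=(\Omega/2)(4t^2-I_{\rm id}^2)^{1/2}$, which gives
\begin{equation}
I_{\rm id}(\Omega)^2=\frac{\Omega}{8}\Big(\sqrt{\Omega^2+64t^2}-\Omega\Big). \label{ideal}
\end{equation}

In a first step we reduce the many-body problem to a classical one. We act on the state with the unitary $\exp[i\sum_j u_j(n_{j,g}-n_{j,e})]$, which commutes with $W$. This twist multiplies $K_j+iI_j$ by $e^{-i\Delta_j}$, where $\Delta_j=u_{j+1}-u_j$, and multiplies $R_j+iY_j$ by $e^{2iu_j}$. Since the energy cannot decrease,
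\begin{multline}
\sum_j\big[K_j(1-\cos\Delta_j)-I_j\sin\Delta_j\big]\\
+\sum_j\big[R_j(1-\cos2u_j)+Y_j\sin2u_j\big]\ge0\,. \label{twist}
\end{multline}
Constant $u_j$ gives $Y=0$ and $R\ge0$, while $u_j=\pi j$ gives $K\ge0$. We now call a {\it profile} any real sequence $u_j$, $j\in\mathbb{Z}$, that converges exponentially to a multiple of $\pi$ at each end. We apply Eq. (\ref{twist}) to every integer translate of a profile and add the results. The sums converge absolutely, and each bond and each rung of the ladder samples the whole profile once. Only the totals $K,I,R$ remain:
\begin{equation}
\mathcal{E}[u]\equiv\sum_{j\in\mathbb{Z}}\big[K(1-\cos\Delta_j)-I\sin\Delta_j+2R\sin^2u_j\big]\ge0. \label{functional}
\end{equation}
This is the energy of a classical Josephson ladder, measured from its Meissner state. We define $I_c(K,R)$ as the largest $I$ for which $\mathcal{E}[u]\ge0$ for all profiles. Since $u\to-u$ reverses the sign of the current term, every equilibrium state obeys
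\begin{equation}
|I|\le I_c(K,R)\,. \label{optimal}
\end{equation}
The function $I_c$ is an infimum of linear functions of $K$ and $R$ with nonnegative coefficients. It is therefore nondecreasing, homogeneous of degree one and concave, and hence continuous for $K,R>0$.

Explicit bounds follow from the kink $u_j=2\arctan e^{z_j}$, with $z_j=\kappa(j-X)$ and $\kappa>0$. It has $\sin u_j={\rm sech}\,z_j$ and $\cos u_j=-\tanh z_j$. With $\tau=\tanh(\kappa/2)$, the addition formulas give
\begin{align}
1-\cos\Delta_j&=\tau(\tanh z_{j+1}-\tanh z_j)\,,\nonumber\\
\sin\Delta_j&=\tau({\rm sech}\,z_{j+1}+{\rm sech}\,z_j)\,.\nonumber
\end{align}
The first expression sums to $2\tau$, and Eq. (\ref{functional}) becomes
\begin{equation}
|I|\,A_1\le K+\frac{R}{\tau}A_2\,,\qquad A_p=\sum_j{\rm sech}^p z_j\,. \label{kink}
\end{equation}
For $X=1/2$, each of the numbers $\sigma_n={\rm sech}[\kappa(n+1/2)]$, $n\ge0$, occurs twice in these sums. Since $\sigma_{n+r}\ge e^{-\kappa r}\sigma_n$,
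\begin{equation}
\Big(\sum_n\sigma_n\Big)^2\ge\Big(1+2\sum_{r\ge1}e^{-\kappa r}\Big)\sum_n\sigma_n^2=\frac1\tau\sum_n\sigma_n^2\,.\nonumber
\end{equation}
Hence $A_2/\tau\le A_1^2/2$ and $|I|\le K/A_1+RA_1/2$. As $\kappa$ varies, $A_1$ takes every positive value, and minimizing over it proves Eq. (\ref{main1}). Alternatively, we average Eq. (\ref{kink}) over $0\le X\le1$. This replaces $A_1$ by $\pi/\kappa$ and $A_2$ by $2/\kappa$, so that
\begin{equation}
\pi|I|\le\kappa K+2R\coth(\kappa/2)\,.\nonumber
\end{equation}
For $K,R>0$ we choose $\sinh(\kappa/2)=s\equiv\sqrt{R/K}$. The right-hand side is then $4K\int_0^s\sqrt{1+z^2}\,dz\le4K(s+s^3/6)$, which proves Eq. (\ref{main2}). Both arguments use only Eq. (\ref{functional}), so they bound $I_c$ itself.

These two bounds give the exact asymptotics of $I_c$:
\begin{equation}
\frac{I_c(K,R)^2}{KR}\to
\begin{cases}16/\pi^2, & R/K\to0,\\ 2, & R/K\to\infty.\end{cases} \label{limits}
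\end{equation}
For weak rungs we use a lattice version of the Bogomolny argument \cite{bogomolny76}. For $\nu=1$ or $2$, let $f(u)=(\pi/2)|\sin(\nu u/2)|$ and $G(u)=\int_0^u(f-1)$. The function $G$ has period $2\pi/\nu$, and both $f$ and $|f'|$ are at most $\pi/2$. For $|\Delta|\le\pi$ and $\xi=2|\sin(\Delta/2)|$ we have
\begin{align}
\sin\Delta+G(u+\Delta)-G(u)&\le\frac{|\Delta|^3}{6}+|\Delta|f(u)+\frac{\pi\Delta^2}{4}\nonumber\\
&\le\xi f(u)+4\xi^2,\nonumber
\end{align}
where we used $|\Delta|\le\xi+|\Delta|^3/24$ and $|\Delta|\le\pi\xi/2$. By periodicity the final bound holds for all $\Delta$. Since $1-\cos\Delta=\xi^2/2$ and $1-\cos\nu u=8f^2/\pi^2$, it follows for $I,R>0$ that
\begin{multline}
K(1-\cos\Delta)-I\sin\Delta+R(1-\cos\nu u)\\
\ge I\,[G(u+\Delta)-G(u)] \label{bogo}
\end{multline}
whenever the form $(K/2-4I)\xi^2-I\xi f+8Rf^2/\pi^2$ is nonnegative, that is, whenever
\begin{equation}
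I^2\le\frac{16}{\pi^2}\,R\,(K-8I)\,. \label{cond}
\end{equation}
For $\nu=2$ the right-hand side of Eq. (\ref{bogo}) sums to zero along any profile. Thus Eq. (\ref{cond}) implies $I\le I_c$. This shows that $I_c>0$ for $K,R>0$ and, with Eq. (\ref{main2}), proves the first limit.

For strong rungs we write $u_j=v_j+\pi w_j$, with $w_j$ integer and $|v_j|\le\pi/2$. Let $p_j=\sin v_j$, and let $\chi_j\in\{0,1\}$ be the parity of $w_{j+1}-w_j$. From $0\le1-\cos v_j\le p_j^2$ we obtain
\begin{align}
\sin\Delta_j&\le(1-2\chi_j)(p_{j+1}-p_j)+p_j^2+p_{j+1}^2\,,\nonumber\\
1-\cos\Delta_j&\ge2\chi_j-\tfrac32(p_j^2+p_{j+1}^2)\,.\nonumber
\end{align}
For $I\ge0$ and $B\equiv2R-2I-3K>0$, a summation by parts gives
\begin{align}
\mathcal{E}[u]&\ge\sum_j\big[2K\chi_j-2Ip_j(\chi_j-\chi_{j-1})+Bp_j^2\big]\nonumber\\
&\ge2\Big(K-\frac{I^2}{B}\Big)\sum_j\chi_j\,.\nonumber
\end{align}
In the last step we minimized over $p_j$ and used $(\chi_j-\chi_{j-1})^2\le\chi_j+\chi_{j-1}$. Thus $I^2\le K(2R-2I-3K)$ implies $I\le I_c$. With Eq. (\ref{main1}), this proves the second limit.

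In a second step we show that Eq. (\ref{optimal}) cannot be improved for any value of $R/K$. We will extract the currents from the ground-state energy $E$. Using a ground state twisted by $u_j=-j\delta/2$ as a trial state for the parameters $t',\phi+\delta,\Omega'$, at fixed $W$, gives
\begin{multline}
E(t',\phi+\delta,\Omega')-E(t,\phi,\Omega)\le\Big(1-\frac{\Omega'}{\Omega}\Big)R\\
+K-\frac{t'}{t}\Big(K\cos\frac\delta2-I\sin\frac\delta2\Big). \label{var}
\end{multline}
Choose any $t,\phi,\Omega$ for which the values (\ref{meissner}) are positive and satisfy $I_0<I_c(K_0,R_0)$. These parameters form an open set. We take $N=2L\bar n$ bosons with the on-site repulsion $W=U\sum_r(n_r-\bar n)^2$, where $r=(j,\alpha)$ and $U=\bar n^{-1/2}$ in a fixed energy unit. Such a ladder is commonly modelled as a Josephson ladder at large $\bar n$ \cite{greschner15}. We need the precise statement that, for $L,\bar n\to\infty$, its ground states have
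\begin{equation}
(K,I,R)/N\to(K_0,I_0,R_0)\,. \label{saturation}
\end{equation}

To prove it, we first place all the atoms in the orbital with uniform amplitude and phases $-\phi j/2$ on leg $g$ and $\phi j/2$ on leg $e$. Each $n_r$ then has variance at most $\bar n$, so $E/N\le-K_0-R_0+K_0/L+U$. For the lower bound we let the occupation numbers range over all integers. On physical states we can then write $c_r=e^{i\vartheta_r}\sqrt{n_r}$, with commuting phase operators $\vartheta_r$. Let $\epsilon_r^2=\langle(n_r-\bar n)^2\rangle$. Since $|\sqrt n-\sqrt{\bar n}|\le|n-\bar n|/\sqrt{\bar n}$, replacing every $\sqrt{n_r}$ by $\sqrt{\bar n}$ changes $\langle c_r^\dagger c_{r'}\rangle$ by at most $\epsilon_r+\epsilon_{r'}+\epsilon_r\epsilon_{r'}/\bar n$. The interaction energy and these errors together contribute at least
\begin{equation}
\sum_r\Big[U\epsilon_r^2-(4t+\Omega)\Big(\epsilon_r+\frac{\epsilon_r^2}{2\bar n}\Big)\Big]\ge-O(L\sqrt{\bar n})\,.\nonumber
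\end{equation}
What remains is a function of the phases alone. With $2u_j=\phi j+\vartheta_{j,g}-\vartheta_{j,e}$, rung $j$ contributes $-\bar n\Omega\cos2u_j$, and the two leg bonds that follow it contribute at least $-4t\bar n|\cos(\Delta_j-\phi/2)|$. Shifting the $u_j$ successively by multiples of $\pi$ removes the absolute values. We extend $u$ by zeros to a profile, which adds two bonds to $\mathcal{E}$, each costing at most $4t$. The function of the phases is then at least $2\bar n\{\mathcal{E}[u]-8t-L(K_0+R_0)\}$, where $\mathcal{E}$ is evaluated with $K_0,I_0,R_0$ and is nonnegative. Therefore
\begin{equation}
E/N=-2t\cos(\phi/2)-\Omega/2+O(L^{-1}+\bar n^{-1/2})\nonumber
\end{equation}
throughout the open set. We divide Eq. (\ref{var}) by $N$ and pass to any limit point of $(K,I,R)/N$. The two sides become smooth functions of $(t',\delta,\Omega')$ that touch at $(t,0,\Omega)$. Their gradients must agree there, which is Eq. (\ref{saturation}). Every triple with $0<I<I_c(K,R)$ is thus approached by ground states, and by Eq. (\ref{limits}) both constants in Eqs. (\ref{main1}) and (\ref{main2}) are optimal.

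We can now give the largest current available with a given lattice and laser. Let $I_*$ be the solution in $(0,2t)$ of
\begin{equation}
I_*=I_c\Big(\sqrt{4t^2-I_*^2}\,,\ \Omega/2\Big). \label{max}
\end{equation}
It exists and is unique, because the right-hand side is positive, continuous and nonincreasing, and vanishes as $I_*\to2t$. Equations (\ref{kin}) and (\ref{optimal}) give $|I|/N\le I_*$, and Eq. (\ref{saturation}) realizes every smaller value. Hence $I_*$ is the supremum of the current per atom over all fluxes, fillings, temperatures, traps, interactions and both statistics. Comparing with Eqs. (\ref{main1}) and (\ref{ideal}),
\begin{equation}
I_{\rm id}(\Omega)\le I_*\le I_{\rm id}(2\Omega)<\sqrt2\,I_{\rm id}(\Omega)\,. \label{double}
\end{equation}
No interaction gains more than doubling the Rabi frequency of the dilute ideal gas would. For $\Omega\ll t$, Eq. (\ref{limits}) gives $I_*\simeq(4/\pi)\sqrt{t\Omega}$, against $I_{\rm id}\simeq\sqrt{t\Omega}$. For the values $t=2\pi\times138$ Hz and $\Omega=2\pi\times590$ Hz of Ref. \cite{livi16}, Eq. (\ref{double}) reads $1.60\,t\le I_*\le1.84\,t$, so the possible gain is at most 15\%.

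Passivity also constrains the dependence on the flux. Complex conjugation in the occupation basis preserves $\langle W\rangle$ and the spectrum of the state. Followed by the twist $u_j=-\phi j$ or $u_j=(\pi-\phi)j$, it leaves $R$ unchanged and sends $K+iI$ to $\pm(K-iI)e^{i\phi}$. Hence $|K\cos\phi+I\sin\phi|\le K$. For $0<\phi<\pi$ this reads
\begin{equation}
-K\cot(\phi/2)\le I\le K\tan(\phi/2)\,, \label{flux}
\end{equation}
and with Eq. (\ref{kin}) it gives $-2t\cos(\phi/2)\le I/N\le2t\sin(\phi/2)$. The range above $\pi$ follows from $\phi\to2\pi-\phi$, $I\to-I$, the symmetry behind the inversion seen in Ref. \cite{livi16}. Whatever the interactions, a current of the Meissner sign vanishes at least linearly as $\phi\to0$, and a current of the opposite sign does so as $\phi\to\pi$. By Eq. (\ref{saturation}), the envelope $2t\sin(\phi/2)$ is exact at every flux up to the one at which it reaches $I_*$.

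The constant $4/\pi$ in Eq. (\ref{main2}) remains optimal if only fermions are allowed. To show this we take one fermion per rung, strong repulsion $U$, and a flux close to $\pi$. Let $\mathbf{S}_j$ be the pseudospin, with $S^z_j=(n_{j,g}-n_{j,e})/2$, and let $J_{\rm ex}=4t^2/U$. We divide the $L=Q\ell b$ rungs into $Q\ell$ consecutive blocks of length $b$, with total spins $\mathbf{T}_p$, and put $\eta=a/(\ell b)$. We choose $\phi=\pi+x\eta$, $\Omega=J_{\rm ex}\,y\eta^2/2$ and
\begin{multline}
W=U\sum_jn_{j,g}n_{j,e}-2J_{\rm ex}\sum_jS_j^zS_{j+1}^z\\
+J_{\rm ex}\frac{D\eta^2}{b}\sum_p(T_p^z)^2.\nonumber
\end{multline}
The numbers $x>0$ and $y>\pi^2x^2/16$ are held fixed. Below, $o(1)$ refers to the successive limits $U\to\infty$, $b\to\infty$, $D\to\infty$, $Q\to\infty$, $\ell\to\infty$ and $a\to0^+$. The first limit is taken at finite $L$, where degenerate perturbation theory gives the usual superexchange $J_{\rm ex}\sum_j(\mathbf{S}_j\cdot\mathbf{S}_{j+1}-1/4)$ \cite{ferraretto23}. We rotate every other spin by $\pi$ about $z$. In units of $J_{\rm ex}$, and up to a constant independent of $x$ and $y$, the result is the ferromagnet
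\begin{equation}
H_s=\sum_jP_{j,j+1}-\frac{y\eta^2}{2}\sum_j\mathbf{e}_j\cdot\mathbf{S}_j+\frac{D\eta^2}{b}\sum_p(T_p^z)^2,\nonumber
\end{equation}
with $P_{ij}=1/4-\mathbf{S}_i\cdot\mathbf{S}_j$ and $\mathbf{e}_j=(\cos x\eta j,\sin x\eta j,0)$. We claim that its ground-state energy is
\begin{equation}
E_s=L\eta^2\big[x^2/8-y/4+o(1)\big]. \label{spin}
\end{equation}
The product state polarized along the $\mathbf{e}_j$ gives the upper bound.

For the lower bound we use the moving particle inequality $P_{ii'}\le(i'-i)\sum_{j=i}^{i'-1}P_{j,j+1}$ \cite{chen17}. It follows by induction from $P_{13}/(n+1)\le P_{12}/n+P_{23}$. By rotational invariance, this three-spin inequality need only be checked with one flipped spin, where it is the Cauchy-Schwarz inequality. We sum over all $i$ in block $p$, all $i'$ in block $p+\ell$, and all $p$. Each bond is straddled by at most $\ell b^2$ such pairs, and $i'-i\le(\ell+1)b$. Hence
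\begin{equation}
\sum_jP_{j,j+1}\ge\frac{1}{\ell(\ell+1)b^3}\sum_p\Big(\frac{b^2}{4}-\mathbf{T}_p\cdot\mathbf{T}_{p+\ell}\Big).\nonumber
\end{equation}
We also replace $\mathbf{e}_j$ by $\mathbf{e}_{pb}$ within block $p$, at a cost of at most $L\eta^2xya/(4\ell)$. Only the block spins now appear. On a multiplet of spin $T$, the operators $\mathbf{T}$ and $(T^z)^2$ are integrals of the projectors on spin coherent states $|\mathbf{n}\rangle$ against the symbols $(T+1)\mathbf{n}$ and $(T+1)(T+3/2)n_z^2-(T+1)/2$. The energy is bounded below by the minimum of its symbol \cite{lieb73}. In terms of $\boldsymbol{\mu}_p=2(T_p+1)\mathbf{n}_p/b$, we find that $E_s/(L\eta^2)$ is, up to $o(1)$, at least the minimum of
\begin{equation}
\frac{1}{4Q\ell}\sum_p\big[\gamma(1-\boldsymbol{\mu}_p\cdot\boldsymbol{\mu}_{p+\ell})-y\,\mathbf{e}_{pb}\cdot\boldsymbol{\mu}_p+D(\mu_p^z)^2\big]\nonumber
\end{equation}
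over $|\boldsymbol{\mu}_p|\le1+2/b$. Here $\gamma=\ell/[(\ell+1)a^2]$, and the first term is absent for the last $\ell$ blocks.

The limits $b\to\infty$ and $D\to\infty$ confine each $\boldsymbol{\mu}_p$ to the unit disk $\mu_p^z=0$. The function is then affine in each vector, so the minimum is attained on unit vectors. We are left with $\ell$ independent chains of $Q$ planar spins. Let $u$ be the angle by which a spin lags behind its local field, and $\Delta$ the increment of $u$ along the chain. Each bond, together with the spin on its left, contributes $\gamma[1-\cos(xa-\Delta)]-y\cos u$. This equals $\gamma(1-\cos xa)-y$ plus the left-hand side of Eq. (\ref{bogo}), with $\nu=1$ and $(K,I,R)$ replaced by $(\gamma\cos xa,\gamma\sin xa,y)$. Condition (\ref{cond}) holds once $x^2\le(16y/\pi^2)(\cos xa-8\sin xa)$, which is true for small $a$. The right-hand sides of Eq. (\ref{bogo}) then add up to a boundary term that is bounded uniformly in $Q$. Taking the remaining limits proves Eq. (\ref{spin}).

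We now set $x=1$, fix $y>\pi^2/16$, and insert Eq. (\ref{spin}) in Eq. (\ref{var}). A small decrease of $y$ gives $R=(\Omega L/2)[1-o(1)]$, so the site average of $\langle2\mathbf{e}_j\cdot\mathbf{S}_j\rangle$ tends to one. The operators $2\mathbf{e}_j\cdot\mathbf{S}_j$ and $4S_j^zS_{j+1}^z$ anticommute and square to one, so their squared expectation values add up to at most one. The site average of $\langle S_j^zS_{j+1}^z\rangle$ therefore tends to zero. To leading order in $1/U$, $K$ is $2J_{\rm ex}$ times the sum of the singlet probabilities of the bonds in the unrotated frame. Each probability is at most $1/2-2\langle S_j^zS_{j+1}^z\rangle$, so $K\le J_{\rm ex}L[1+o(1)]$. A small increase of $x$ in Eq. (\ref{var}), with $\delta=(x-1)\eta$, now gives
\begin{equation}
I\sin\frac{\delta}{2}\ge J_{\rm ex}L\eta^2\Big[\frac{x^2-1}{8}-\frac{(x-1)^2}{8}-o(1)\Big],\nonumber
\end{equation}
and hence $I\ge J_{\rm ex}L\eta\,[1/2-o(1)]$. Since $R\le J_{\rm ex}Ly\eta^2/4$, we obtain $I^2/(KR)\ge1/y-o(1)$, which can be made arbitrarily close to $16/\pi^2$. At the same time $R/K\le2R^2/I^2\to0$ by Eq. (\ref{main1}). These fermionic ground states therefore saturate Eq. (\ref{main2}) asymptotically.

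The twist argument extends to the continuum ladder of Ref. \cite{livi16}, in which there is no lattice along the legs. For $N$ confined atoms of mass $m$, let $I$ be the total velocity of the $e$ atoms minus that of the $g$ atoms, and let $-R$ be the energy of the laser coupling. We twist by $u=2\arctan e^{\kappa(z-X)}$, where $z$ is the coordinate along the legs, and integrate the energy change over $X$. The relevant integrals are $\int u'=\pi$, $\int u'^2=2\kappa$, $\int2\sin^2u=4/\kappa$ and $\int\sin2u=0$. Using both signs of the twist, we get $\pi|I|\le N\kappa/m+4R/\kappa$. Optimizing over $\kappa$ gives
\begin{equation}
\frac{|I|}{N}\le\frac4\pi\sqrt{\frac{R}{mN}}\le\frac4\pi\sqrt{\frac{\Omega}{2m}}\,. \label{continuum}
\end{equation}
This limit is independent of the interactions and of the momentum transferred by the laser.

In conclusion, we have determined the maximal equilibrium chiral current of an interacting flux ladder. Equation (\ref{main1}) turns time-of-flight images into a lower bound on the coherence between the legs, $R\ge I^2/2K$. If $R$ is measured too, a violation certifies that the gas is out of equilibrium, without any model of its interactions. The derivation of Eq. (\ref{optimal}) only requires $W$ to commute with the twist. It therefore also covers atoms with nuclear spin and on-site spin exchange \cite{gorshkov10}, as at an orbital Feshbach resonance \cite{zhang15}. It applies as well to each longitudinal cut of a wider ribbon, if the legs on the two sides are twisted oppositely and $R$ refers to the links across the cut. Two questions remain open. For fermions with no further internal states, we know the optimal constant in Eq. (\ref{main2}), but we have only located the largest current per atom between $I_{\rm id}$ and $I_*$. The exact envelope at fixed flux is also undetermined where $2t\sin(\phi/2)>I_*$.

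\end{document}
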